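\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title[Superlinear multiplicities]{Trace identities on free groups and
superlinear multiplicities in the length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every hyperbolic surface of finite area has arbitrarily large
lengths $\ell$ shared by at least $c\,\ell^{\delta}$ primitive closed
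geodesics, where $\delta=\log 4/\log 3=1.26\ldots$. These geodesics come from
words in the free group of rank two which have the same trace in all
representations into $\SL_2(\C)$.

By deforming dihedral representations, we also count exactly the words
equivalent to ours. The order of growth of the largest multiplicity is not
determined here.
\end{abstract}
\maketitle

\section{Introduction}

The trace of a word in two matrices of $\SL_2(\C)$ does not change when the
word is read backwards. For instance,
\[ \tr(A^2B^2AB)=\tr(BAB^2A^2), \]
although these two words are not conjugate in the free group
$F=\langle a,b\rangle$. Let us call $u,w\in F$ {\em equivalent} if
$\tr u(A,B)=\tr w(A,B)$ for all $A,B\in\SL_2(\C)$. The {\em multiplicity}
$\mult(w)$ is the number of elements equivalent to $w$, counted up to
conjugation and inversion. Horowitz \cite{Horowitz} proved that it is finite
and unbounded, and Randol \cite{Randol} deduced that the length spectrum of a
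hyperbolic surface always has unbounded multiplicity.

How fast do these multiplicities grow? The version of the construction given
in Buser's book \cite[\S 3.7]{Buser} produces multiplicities of order
$\ell^{\log 2/\log 5}=\ell^{0.43\ldots}$ at length $\ell$. This is the best
bound that we know of in print; we refer to
\cite{Anderson,GinzburgRudnick,Kapovich,Leininger} for later work on equivalent
words. In this note we show that the multiplicity can grow faster than the
length itself.

\subsection{Description of some equivalence classes}

Set $\delta=\log 4/\log 3$, and denote by $|w|$ the length of a reduced word $w$.

\begin{theorem}\label{theo:main}
  For every $k\geqslant 0$ there is a cyclically reduced word $w\in F$, which is
  not a proper power, such that
  \[ |w|=6\cdot 3^k+4\qquad\text{and}\qquad \mult(w)=2\cdot 4^k. \]
  In particular, the largest multiplicity of a word of length at most $N$ is at
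  least $cN^\delta$, for some constant $c>0$.
\end{theorem}

Our words have the following shape. Given $n\geqslant 1$ and a sequence
$e=(e_1,\ldots,e_{n-1})$ of non-zero integers, put
\[ W_e=b\,a^{e_1}\,b^{-1}a^{e_2}\,b\cdots a^{e_{n-1}}\,b^{\pm1}, \]
where the $n$ letters $b^{\pm1}$ alternate in sign. These are the {\em good
words} of Gehring and Martin \cite{GehringMartin}, see also
\cite{MarshallMartin}. For $s\geqslant 1$ we set
\[ w_{e,s}=a\,W_e\,a^s\,W_e^{-1}, \]
and we write $\|e\|=\max(1,|e_1|,\ldots,|e_{n-1}|)$. The upper bound in
Theorem~\ref{theo:main} is a special case of the next statement, in which
$\tau(m)$ is the number of positive divisors of $m$.

\begin{theorem}\label{theo:upper}
  Let $e=(e_1,\ldots,e_{n-1})$ be as above and let $s>2\|e\|$.
  \begin{enumerate}
  \item If all the $e_m$ are odd, then $\mult(w_{e,s})\leqslant 2^{\tau(2n)-1}$.
  \item In all cases $\mult(w_{e,s})\leqslant\exp(CN/\log N)$, where
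    $N=|w_{e,s}|$ and $C$ is an absolute constant.
  \end{enumerate}
\end{theorem}

To prove the first assertion we start from a representation with finite
dihedral image in $\mathrm{PSL}_2(\C)$ and deform it. The second derivative of
the trace gives the discrete sine transform of $e$ up to signs, and the Galois
action leaves only one free sign for each divisor of $2n$.

\subsection{Relation with the length spectrum}

Surfaces will be orientable and geodesics unoriented. We denote by $m_S(\ell)$
the number of primitive closed geodesics of length $\ell$ on a hyperbolic
surface $S$.

\begin{corollary}\label{cor:surfaces}
  Let $S$ be a complete hyperbolic surface of finite area, or a compact
  hyperbolic surface with geodesic boundary. There are a constant $c>0$ and a
  sequence $\ell_k\to\infty$ such that
  \[ m_S(\ell_k)\geqslant 2\cdot4^k\geqslant c\,\ell_k^{\,\delta}. \]
  If $S$ is a pair of pants with boundary lengths $L_1,L_2,L_3$, and the numbers
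  $\cosh(L_i/2)$ are algebraically independent over $\Q$, then
  $m_S(\ell_k)=2\cdot 4^k$.
\end{corollary}

\subsection{Further remarks}

{\bf 1.} Our results fall short of determining the growth of the largest
multiplicity. Theorem~\ref{theo:upper} concerns only the words $w_{e,s}$. We do
not know whether $\mult(w)$ is bounded by a polynomial in $|w|$, and we do not
claim that the exponent $\delta$ is optimal.

{\bf 2.} The lower bound rests on the observation of Gehring and Martin that
substitution of good words amounts to composition of polynomials
\cite{GehringMartin,MarshallMartin}. Applied to the words $ba^{\pm1}b^{-1}$ of
J{\o}rgensen's iteration \cite{Jorgensen}, it doubles both the length and the
number of words at each step. This gives the exponent~$1$, which may well be
known to specialists. We use instead a substitution which triples the length
and offers four choices. One of its two symmetries, the exchange of
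$bab^{-1}a^2b$ and $ba^2b^{-1}ab$, was recently used by Lubotzky and Shusterman
\cite{LubotzkyShusterman} in their work on free pro-$p$ groups. A bound of the
same form as Theorem~\ref{theo:upper}(1), also sharp at prime powers, appears
in \cite{ADMOP} for the problem of reconstructing a string from the compositions
of its substrings.

{\bf 3.} The interesting case of Corollary~\ref{cor:surfaces} is the compact
one. Indeed, for $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
one has $\tr(A^iBA^jB^{-1})=2-ijB_{21}^2$. A surface with a cusp therefore
carries $\tau(m)$ closed geodesics of a common length $2\log m+O(1)$. This
elementary source of coincidences requires a parabolic element.


\section{Constructing equivalent words}

\subsection{The polynomial of a good word}

For $X\in\SL_2(\C)$ we set
\[ q(X)=-X_{12}X_{21},\qquad\text{so that}\qquad X_{11}X_{22}=1-q(X). \]
Observe that $q(X^{-1})=q(X)$, and that $q(DXD')=q(X)$ whenever
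$D,D'\in\SL_2(\C)$ are diagonal. Let $A_\lambda$ be the diagonal matrix with
entries $\lambda,\lambda^{-1}$. The following lemma goes back to
\cite{GehringMartin}; we include its short proof.

\begin{lemma}\label{lem:poly}
  For every sequence $e$ there is a unique $P_e\in\C[q,\lambda^{\pm1}]$ such that
  \[ q\bigl(W_e(A_\lambda,B)\bigr)=P_e(q(B),\lambda)\qquad
     \forall\,\lambda\in\C^*,\ \forall B\in\SL_2(\C). \]
\end{lemma}
\begin{proof}
  Diagonal matrices commute with $A_\lambda$, and the letters $b^{\pm1}$ of $W_e$
  alternate. Hence $W_e(A_\lambda,DBD')$ equals $DW_e(A_\lambda,B)D'$ if $n$ is
  odd, and $DW_e(A_\lambda,B)D^{-1}$ if $n$ is even. Thus the left hand side is a
  polynomial in $\lambda^{\pm1}$ and the entries of $B$ which is invariant under
  $B\mapsto DBD'$. Averaging it over the unitary diagonal matrices $D,D'$ kills
  all monomials in the entries of $B$, except the products of powers of
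  $B_{11}B_{22}$ and $B_{12}B_{21}$. This proves existence. Uniqueness holds
  because $q$ takes all complex values.
\end{proof}

Denote by $w\mapsto w^*$ the automorphism of $F$ which fixes $a$ and inverts $b$.

\begin{lemma}\label{lem:criterion}
  The words $w_{e,s}$ and $w_{e,s}^*$ are equivalent. The words $w_{e,s}$ and
  $w_{f,s}$ are equivalent if and only if $P_e=P_f$.
\end{lemma}
\begin{proof}
  Put $t_m=\lambda^m+\lambda^{-m}$. For any $X\in\SL_2(\C)$ and $x\in\C^*$ we have
  \begin{equation}\label{eq:conj}
  XA_xX^{-1}=\begin{pmatrix}
    (1-q)x+qx^{-1} & -X_{11}X_{12}(x-x^{-1})\\
    X_{21}X_{22}(x-x^{-1}) & qx+(1-q)x^{-1}
  \end{pmatrix},
  \end{equation}
  where $q=q(X)$. Taking $x=\lambda^s$ and $X=W_e(A_\lambda,B)$, we get
  \[ \tr w_{e,s}(A_\lambda,B)=t_{s+1}+(t_{s-1}-t_{s+1})\,P_e(q(B),\lambda). \]
  Diagonalizable matrices are dense in $\SL_2(\C)$, so equivalence may be tested
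  on the pairs $(A_\lambda,B)$. Both assertions follow, since $q(B^{-1})=q(B)$ and
  $t_{s-1}-t_{s+1}$ is a non-zero Laurent polynomial.
\end{proof}

\subsection{A substitution with four symmetries}\label{ssec:subst}

\begin{lemma}\label{lem:four}
  Let $X\in\SL_2(\C)$ and $i,j\in\Z$. The number
  $q(XA_\lambda^iX^{-1}A_\lambda^jX)$ depends only on $q(X)$, $\lambda$, $i$ and
  $j$. It is unchanged when $(i,j)$ is replaced by $(j,i)$ or by $(-i,-j)$.
\end{lemma}
\begin{proof}
  Write $q=q(X)$, $x=\lambda^i$, $y=\lambda^j$ and $Y=XA_xX^{-1}A_yX$. Multiplying
  \eqref{eq:conj} on the right by $A_yX$ gives
  \[ Y_{12}=X_{12}\,h(x,y),\qquad Y_{21}=X_{21}\,h(y,x), \]
  where
  \[ h(x,y)=(1-q)\Bigl(xy+\frac1{xy}-\frac xy\Bigr)+q\,\frac yx. \]
  Therefore $q(Y)=q\,h(x,y)\,h(y,x)$. This expression is symmetric in $x$ and $y$.
  It is also invariant under inverting both, because $h(x^{-1},y^{-1})=h(y,x)$.
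\end{proof}

For a sequence $e=(e_1,\ldots,e_{n-1})$ put $\check e=(-e_{n-1},\ldots,-e_1)$.
Then
\begin{equation}\label{eq:subst}
  W_e\,a^i\,W_e^{-1}a^j\,W_e=W_{(e,\,i,\,\check e,\,j,\,e)}.
\end{equation}
Let $E_0$ consist of the empty sequence, whose good word is $b$, and define
\[ E_{k+1}=\bigl\{(e,i,\check e,j,e)\ \big|\ e\in E_k,\
   (i,j)\in\{\pm(1,3),\pm(3,1)\}\bigr\}. \]

\begin{proposition}\label{prop:family}
  The set $E_k$ has $4^k$ elements, and they all have the same polynomial $P_e$.
  Each of them has $3^k-1$ terms, all in $\{\pm1,\pm3\}$, and satisfies
  $|W_e|=3^{k+1}-2$.
\end{proposition}
\begin{proof}
  We argue by induction, the case $k=0$ being clear. As all sequences of $E_k$
  have the same number of terms, one recovers $e$, $i$ and $j$ from
  $(e,i,\check e,j,e)$. Hence $E_{k+1}$ has $4^{k+1}$ elements. The word
  \eqref{eq:subst} has $3^{k+1}$ letters $b^{\pm1}$ and its length is
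  $3|W_e|+4=3^{k+2}-2$.

  Now fix $\lambda$ and $B$. By induction, the matrices $X=W_e(A_\lambda,B)$, for
  $e\in E_k$, all have the same value $q(X)$. By Lemma~\ref{lem:four}, the value
  of $q$ on the word \eqref{eq:subst} then depends neither on $e\in E_k$ nor on
  the choice of $(i,j)$ among the four allowed pairs.
\end{proof}


\section{Obstructions to equivalence}

We now look for all the words equivalent to $w_{e,s}$. We first show that they
have the same shape as $w_{e,s}$, and then count the sequences having a given
polynomial.

\subsection{First obstruction: the shape of the word}

We will use the leading coefficient computed by Horowitz. Write
$[m]_\lambda=(\lambda^m-\lambda^{-m})/(\lambda-\lambda^{-1})$.

\begin{lemma}[Horowitz \cite{Horowitz}]\label{lem:horowitz}
  Let $u=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_p}b^{\beta_p}$, where
  $p\geqslant1$ and all exponents are non-zero, and let
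  \[ A=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
     B=\begin{pmatrix}\mu&0\\t&\mu^{-1}\end{pmatrix}. \]
  Then $\tr u(A,B)$ is a polynomial in $t$ of degree at most $p$, and the
  coefficient of $t^p$ is $\prod_i[\alpha_i]_\lambda[\beta_i]_\mu$. Every word
  equivalent to $u$ is conjugate to a word of the same form, with the same $p$
  and the same multisets $\{|\alpha_i|\}$ and $\{|\beta_i|\}$.
\end{lemma}
\begin{proof}
  The upper right entry of $A^\alpha$ is $[\alpha]_\lambda$. The only entry of
  $B^\beta$ involving $t$ is the lower left one, which is $t[\beta]_\mu$. This
  gives the first assertion. Since the trace of a power of $A$ or $B$ does not
  depend on $t$, a word equivalent to $u$ is conjugate to a word of the same
  form, with the same $p$ and the same leading coefficient.

  That coefficient determines $\prod_i[\alpha_i]_\lambda$ up to a constant factor,
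  hence the polynomial $\prod_i(\lambda^{2|\alpha_i|}-1)$. The largest order of a
  root of unity at which the latter vanishes is $2\max_i|\alpha_i|$. Removing the
  corresponding factor and repeating, we recover all the $|\alpha_i|$. The same
  argument applies to the $|\beta_i|$.
\end{proof}

Let $\mathcal{S}(e)$ be the set of sequences $f$ such that $P_f=P_e$.

\begin{proposition}\label{prop:shape}
  Let $s>2\|e\|$. Every $f\in\mathcal{S}(e)$ is obtained from $e$ by permuting the
  terms and changing signs. Up to conjugation and inversion, the words equivalent
  to $w_{e,s}$ are the words $w_{f,s}$ and $w_{f,s}^*$ for $f\in\mathcal{S}(e)$.
  None of them is a proper power, and
  \[ \mult(w_{e,s})=2\,\#\mathcal{S}(e). \]
\end{proposition}
\begin{proof}
  Write $w=w_{e,s}$. By Lemma~\ref{lem:criterion} the listed words are equivalent
  to $w$, so the first assertion follows from Lemma~\ref{lem:horowitz}. Each listed
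  word is cyclically reduced, has exactly one syllable $a^s$, and has no syllable
  $a^{-s}$. Hence it is neither a proper power nor conjugate to the inverse of a
  listed word. Reading the cyclic word from the syllable $a^s$ onwards, we see
  also that no two listed words are conjugate.

  It remains to show that a word $u$ equivalent to $w$ belongs to the list. By
  Lemma~\ref{lem:horowitz}, we may assume that
  \[ u=a^{g_0}b^{\eta_0}a^{g_1}b^{\eta_1}\cdots a^{g_{2n-1}}b^{\eta_{2n-1}},
     \qquad \eta_m=\pm1, \]
  where the multiset of the $|g_m|$ consists of $s$, $1$ and two copies of each
  $|e_m|$. Indices are taken modulo $2n$. After conjugating and possibly inverting
  $u$, we have $g_0=s$.

  We claim first that the signs $\eta_m$ alternate. For every integer $K$, the
  automorphism $a\mapsto a$, $b\mapsto ba^K$ sends $W_e$ to $W_e$ or to $W_ea^K$.
  It therefore fixes $w$, and sends $u$ to a word equivalent to $w$. On the cyclic
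  word $u$, its effect is to replace $g_m$ by $g_m+K(\eta_{m-1}+\eta_m)/2$. If two
  consecutive signs were equal, this would contradict Lemma~\ref{lem:horowitz}
  for large $K$.

  Next we claim that $g_m+g_{-m}=0$ for $1\leqslant m\leqslant n-1$. Otherwise, let
  $m$ be the least index for which this fails. Take $A,B$ as in
  Lemma~\ref{lem:horowitz}, with $\lambda=\exp(i\pi/s)$, so that $A^s=-\id$. Then
  $\tr w(A,B)=-\tr A$ does not depend on $t$. By the choice of $m$ and the
  alternation of signs, the part of the cyclic word $u$ which lies strictly between
  $a^{g_{-m}}$ and $a^{g_m}$, and contains $a^s$, is a conjugate of $a^s$. It is
  sent to $-\id$. Hence $\tr u(A,B)=-\tr v(A,B)$, where
  \[ v=a^{g_{-m}+g_m}\,b^{\eta_m}\,a^{g_{m+1}}\,b^{\eta_{m+1}}\cdots
       a^{g_{2n-m-1}}\,b^{\eta_{2n-m-1}}. \]
  Every exponent $\alpha$ of $a$ in $v$ satisfies $0<|\alpha|\leqslant2\|e\|<s$, so
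  $[\alpha]_\lambda\neq0$. By Lemma~\ref{lem:horowitz}, $\tr v(A,B)$ has degree
  $2(n-m)>0$ in $t$, a contradiction.

  The two claims show that $u$ is conjugate to $a^{g_n}Va^sV^{-1}$, where $V=W_f$
  or $V=W_f^*$ for some sequence $f$. Among the $|g_m|$ with $m\neq0$, the only
  value which occurs an odd number of times is $1$, so $g_n=\pm1$. Evaluating at
  $(A_\lambda,\id)$ gives $t_{s+g_n}=t_{s+1}$, whence $g_n=1$. Thus $u$ is
  conjugate to $w_{f,s}$ or to $w^*_{f,s}$, and $f\in\mathcal{S}(e)$ by
  Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Second obstruction: deforming dihedral representations}

For $e=(e_1,\ldots,e_{n-1})$ and $r\in\Z$ we set
\[ S_e(r)=\sum_{m=1}^{n-1}e_m\sin\frac{\pi mr}{n}. \]

\begin{lemma}\label{lem:deform}
  Suppose that all the $e_m$ are odd. Then, as the real number $\varepsilon$
  tends to $0$,
  \[ P_e\Bigl(\sin^2\frac{\pi r}{2n},\,i\exp(i\varepsilon)\Bigr)=
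  \begin{cases}
    \varepsilon^2S_e(r)^2+O(\varepsilon^3)&\text{if $r$ is even,}\\
    1-\varepsilon^2S_e(r)^2+O(\varepsilon^3)&\text{if $r$ is odd.}
  \end{cases} \]
\end{lemma}
\begin{proof}
  We use the quaternion units
  \[ \qi=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
     \qj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \qk=\qi\qj. \]
  A unit quaternion $X=x_0+x_1\qi+x_2\qj+x_3\qk$ satisfies $q(X)=x_2^2+x_3^2$ and
  $q(X\qj)=1-q(X)$. Put $\varphi=\pi r/(2n)$ and
  \[ A=\qi\exp(\varepsilon\qi),\qquad B=\exp(\varphi\qj). \]
  Then $A=A_\lambda$ with $\lambda=i\exp(i\varepsilon)$, and $q(B)=\sin^2\varphi$,
  so the quantity to be computed is $q(W_e(A,B))$.

  Since $e_m$ is odd, we have $A^{e_m}=\pm\qi D_m$, where
  $D_m=\exp(e_m\varepsilon\qi)$. We move all the factors $\qi$ in $W_e(A,B)$ to the
  right, using $\qi D_m=D_m\qi$ and $\qi B=B^{-1}\qi$. The $m$-th letter
  $b^{\pm1}$ has exponent $(-1)^{m-1}$ and is crossed $m-1$ times. As $B^n=\qj^r$,
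  we obtain
  \[ W_e(A,B)=\pm BD_1BD_2\cdots D_{n-1}B\,\qi^{\,n-1}
            =\pm X\,\qj^{\,r}\,\qi^{\,n-1}, \]
  where $X=\prod_{m=1}^{n-1}B^mD_mB^{-m}$, in increasing order of $m$. Thus
  $q(W_e(A,B))$ equals $q(X)$ if $r$ is even, and $1-q(X)$ if $r$ is odd.

  Finally, $B^m\qi B^{-m}=\cos(2m\varphi)\,\qi-\sin(2m\varphi)\,\qk$. Hence
  \[ X=1+\varepsilon\Bigl(\sum_{m=1}^{n-1}e_m\cos(2m\varphi)\Bigr)\qi
       -\varepsilon S_e(r)\,\qk+O(\varepsilon^2), \]
  and $q(X)=\varepsilon^2S_e(r)^2+O(\varepsilon^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:upper}}

By Proposition~\ref{prop:shape}, we only have to bound $\#\mathcal{S}(e)$.

Suppose first that all the $e_m$ are odd, and let $f\in\mathcal{S}(e)$. By the
same proposition, $f$ also has $n-1$ terms, all odd. Lemma~\ref{lem:deform} gives
$S_f(r)=\pm S_e(r)$ for all $r\in\Z$. Consider the Laurent polynomial
\[ T_e(z)=\sum_{m=1}^{n-1}e_m(z^m-z^{-m})\in\Z[z^{\pm1}]. \]
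Since $T_e(\exp(i\pi r/n))=2iS_e(r)$, we have $T_f(\omega)=\pm T_e(\omega)$
whenever $\omega^{2n}=1$. Both sides vanish at $\omega=\pm1$.

For each divisor $d\geqslant3$ of $2n$, choose a sign $\sigma_d$ such that
$T_f-\sigma_dT_e$ vanishes at $\exp(2i\pi/d)$. This Laurent polynomial has
rational coefficients, so it vanishes at all primitive $d$-th roots of unity.
Hence $e$ and the signs $\sigma_d$ determine the values of $T_f$ at all $2n$-th
roots of unity. These values determine $f$ by Fourier inversion on $\Z/2n\Z$,
because the exponents $\pm1,\ldots,\pm(n-1)$ are distinct modulo $2n$. There are
$\tau(2n)-2$ signs, so $\#\mathcal{S}(e)\leqslant2^{\tau(2n)-2}$. This proves~(1).

Let us turn to (2). Fix once and for all $A,B\in\SL_2(\Q)$ which generate a free
group of rank two, with $A=A_\lambda$ diagonal. By the ping-pong lemma, large
powers of $A_2$ and $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$
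will do. Let $D$ be a common denominator of their entries. For
$f\in\mathcal{S}(e)$ we have $|W_f|=|W_e|\leqslant N$. Hence $X=D^NW_f(A,B)$ is an
integer matrix whose entries are at most $C_0^N$ in absolute value, for an
absolute constant $C_0$. This matrix determines $W_f$, and therefore $f$. The two
products
\[ X_{12}X_{21}=-D^{2N}P_e(q(B),\lambda),\qquad
   X_{11}X_{22}=D^{2N}\bigl(1-P_e(q(B),\lambda)\bigr) \]
do not depend on $f$.

Neither product is zero. Otherwise $A$ and $XAX^{-1}$ would have a common
eigenvector and would generate a solvable group. But $a$ and $W_faW_f^{-1}$ do
not commute in $F$, so they generate a free group of rank two. It follows that
\[ \#\mathcal{S}(e)\leqslant4\,\tau(|X_{12}X_{21}|)\,\tau(|X_{11}X_{22}|). \]
We conclude by the classical estimate $\log\tau(m)=O(\log m/\log\log m)$, see
\cite[Theorem~317]{HardyWright}.\qed

\subsection{Proof of Theorem~\ref{theo:main}}

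Take $e\in E_k$ and $w=w_{e,7}$. By Proposition~\ref{prop:family}, the terms of
$e$ are odd, $n=3^k$, $7>2\|e\|$, and
\[ |w|=2(3^{k+1}-2)+8=6\cdot3^k+4. \]
Moreover $E_k\subset\mathcal{S}(e)$. By Proposition~\ref{prop:shape}, the word $w$
is not a proper power and $\mult(w)\geqslant2\cdot4^k$. On the other hand
$\tau(2\cdot3^k)=2k+2$, so Theorem~\ref{theo:upper} gives
$\mult(w)\leqslant2^{2k+1}=2\cdot4^k$. For the last assertion, choose the largest
$k$ with $6\cdot3^k+4\leqslant N$ and use $4^k=(3^k)^\delta$; the values $N<10$
are absorbed in the constant.\qed

\subsection{Closed geodesics}

We end with the proof of Corollary~\ref{cor:surfaces}. Cut $S$ along a maximal
family of disjoint simple closed geodesics, and let $Y$ be one of the pieces. It
is a pair of pants, each end of which is a geodesic boundary or a cusp, and its
interior embeds in $S$. We identify $\pi_1Y$ with $F$ in such a way that the three
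ends correspond to $a$, $b$ and $ab$. As $F$ is free, the holonomy lifts to a
representation $\rho\colon F\to\SL_2(\R)$.

Consider the $2\cdot4^k$ words $w_{e,7}$ and $w^*_{e,7}$, for $e\in E_k$. They are
cyclically reduced and contain both $b$ and $b^{-1}$, so none of them is
conjugate to a power of $a$, $b$ or $ab$. By Proposition~\ref{prop:shape} they are
not proper powers, and they are distinct up to conjugation and inversion. They
are therefore represented by distinct primitive closed geodesics in the interior
of $Y$, hence in $S$. These geodesics share a length $\ell_k$, given by
\[ 2\cosh(\ell_k/2)=|\tr\rho(w_{e,7})|. \]
If $\rho(a)$ and $\rho(b)$ move some point of the hyperbolic plane by at most
$C_1$, then $\ell_k\leqslant C_1(6\cdot3^k+4)\leqslant10\,C_1\,3^k$. Consequently
\[ m_S(\ell_k)\geqslant2\cdot4^k\geqslant2\,(10\,C_1)^{-\delta}\,\ell_k^{\,\delta}. \]
Since $S$ has finitely many closed geodesics of bounded length, $\ell_k\to\infty$.

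Suppose finally that $S=Y$ satisfies the independence hypothesis. By Fricke's
theorem (see \cite{Horowitz}), for each $u\in F$ there is a polynomial
$R_u\in\Z[x,y,z]$ such that $\tr u(A,B)=R_u(\tr A,\tr B,\tr AB)$ for all
$A,B\in\SL_2(\C)$. The traces of $\rho(a)$, $\rho(b)$ and $\rho(ab)$ are the
numbers $\pm2\cosh(L_i/2)$, which are algebraically independent. If $u$ represents
a closed geodesic of length $\ell_k$, we thus have $R_u=\pm R_{w_{e,7}}$. Both
polynomials take the value $2$ at $(2,2,2)$, so the sign is positive and $u$ is
equivalent to $w_{e,7}$. Hence $m_S(\ell_k)=\mult(w_{e,7})=2\cdot4^k$.\qed

\begin{thebibliography}{99}

\bibitem{ADMOP}
J.~Acharya, H.~Das, O.~Milenkovic, A.~Orlitsky and S.~Pan,
\emph{String reconstruction from substring compositions},
SIAM J. Discrete Math. \textbf{29} (2015), 1340--1371.

\bibitem{Anderson}
J.~W.~Anderson, \emph{Variations on a theme of Horowitz}, in: Kleinian groups and
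hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. 299, Cambridge Univ.
Press, 2003, 307--341.

\bibitem{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{GehringMartin}
F.~W.~Gehring and G.~J.~Martin,
\emph{Commutators, collars and the geometry of M\"obius groups},
J. Anal. Math. \textbf{63} (1994), 175--219.

\bibitem{GinzburgRudnick}
D.~Ginzburg and Z.~Rudnick,
\emph{Stable multiplicities in the length spectrum of Riemann surfaces},
Israel J. Math. \textbf{104} (1998), 129--144.

\bibitem{HardyWright}
G.~H.~Hardy and E.~M.~Wright, \emph{An introduction to the theory of numbers},
5th edition, Oxford Univ. Press, 1979.

\bibitem{Horowitz}
R.~D.~Horowitz, \emph{Characters of free groups represented in the
two-dimensional special linear group},
Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

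\bibitem{Jorgensen}
T.~J{\o}rgensen, \emph{On discrete groups of M\"obius transformations},
Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem{Kapovich}
I.~Kapovich, \emph{On quantitative aspects of trace polynomials},
arXiv:2605.25265.

\bibitem{Leininger}
C.~J.~Leininger, \emph{Equivalent curves in surfaces},
Geom. Dedicata \textbf{102} (2003), 151--177.

\bibitem{LubotzkyShusterman}
A.~Lubotzky and M.~Shusterman,
\emph{Nonabelian free pro-$p$ groups are not linear of degree two},
arXiv:2612.34583.

\bibitem{MarshallMartin}
T.~H.~Marshall and G.~J.~Martin, \emph{Polynomial trace identities in
$\SL(2,\C)$, quaternion algebras, and two-generator Kleinian groups},
arXiv:1911.11643.

\bibitem{Randol}
B.~Randol, \emph{The length spectrum of a Riemann surface is always of unbounded
multiplicity}, Proc. Amer. Math. Soc. \textbf{78} (1980), 455--456.

\end{thebibliography}

\end{document}
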